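\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0pt,label=(\roman*)}

\newcommand{\bO}{{\bf 0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rD}{{\rm D}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The stability of boundary equilibria of Filippov systems in three, four, and more dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability of a generic boundary equilibrium of a three-dimensional Filippov system is known to be decided by eigenvalues and one further number $\Lambda$. We define $\Lambda$ in every dimension and use it to give a necessary and sufficient condition for exponential stability. In four dimensions, where the return dynamics can be chaotic, we prove that $\Lambda > 1$ makes the nonlinear system unstable, subject to explicit non-degeneracy conditions. These hold automatically if the Jacobian matrix has distinct real eigenvalues. In three dimensions we derive a formula for $\Lambda$, and show that one case of the known theorem needs more than $C^1$ smoothness.
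\end{abstract}

%===============================================================================
\section{Introduction}
\label{sec:intro}

Models involving friction, relays, or thresholds often obey different differential equations on the two sides of a surface in phase space. Locally they have the form
\begin{equation}
\dot{x} = \begin{cases} f^L(x), & H(x) < 0, \\ f^R(x), & H(x) > 0, \end{cases}
\label{eq:f}
\end{equation}
where $x \in \R^n$. Solutions are understood in the sense of Filippov \cite{Fi88}, so may slide along the surface $H = 0$. A zero $x^*$ of $f^L$ on this surface is a {\em boundary equilibrium}. Its stability matters for bifurcation theory: if $x^*$ is asymptotically stable, then an attractor survives near $x^*$ when parameters are changed \cite{DiNo08}.

For $n = 2$ eigenvalues settle the generic problem \cite{Fi88}, and there are related exact tests for planar complementarity and piecewise-linear systems \cite{CaHe03,IwHa06}. In three dimensions a piecewise-linear system with stable pieces can be unstable \cite{CaFr06}. The mechanism is an invariant cone, and such cones have also been studied in the presence of sliding motion and nonlinear terms \cite{Ho11,WeKu15}.

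The closest results to ours are due to Simpson. In \cite{Si21} he showed that, if $f^R$ points toward the surface, exponential stability of $x^*$ is unaffected by truncating \eqref{eq:f} to leading order. In \cite{Si26} he solved the generic problem for $n = 3$. There, orbits of the truncated system can only stop sliding on one ray, and the return map to this ray is multiplication by a number $\Lambda$. In the case not covered by eigenvalues, $x^*$ is asymptotically stable if $\Lambda < 1$ and unstable if $\Lambda > 1$. That paper evaluates $\Lambda$ by simulation, and closes with the expectation that a return map will often decide stability in higher dimensions too.

Here we take up that question. For $n \ge 4$ the return map is positively homogeneous, but in general not linear, because switching times depend on the direction of the initial point. It can be discontinuous, and simulations with $n = 4$ indicate that it can act chaotically on directions \cite{Si21}. We replace the multiplier by the growth rate of this map, and obtain a criterion for exponential stability for all $n$.

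Instability is harder. A growing orbit of the truncated system may depend sensitively on its initial direction and pass arbitrarily close to tangencies, so it is not clear that the nonlinear system can follow it. The main contribution of this paper is to overcome this for $n = 4$, with no assumption of periodicity or hyperbolicity.

We state the results in \S\ref{sec:main} and develop estimates valid in any dimension in \S\ref{sec:prelim}. In \S\ref{sec:red} we reduce the four-dimensional problem to a sequence of interval maps. The proof is assembled in \S\ref{sec:proof}, the three-dimensional formula is applied in \S\ref{sec:comp}, and \S\ref{sec:conc} lists what remains open.

%===============================================================================
\section{Main result}
\label{sec:main}

Let $n \ge 2$, let $f^L$ and $f^R$ be $C^1$, and let $H$ be $C^2$. Suppose $H(x^*) = 0$ and $f^L(x^*) = \bO$. As in \cite{Si26}, put
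\[
p = \nabla H(x^*), \qquad q = f^R(x^*), \qquad A = \rD f^L(x^*), \qquad
B = \Big( I - \frac{q p^{\sf T}}{p^{\sf T} q} \Big) A,
\]
and let $\Phi$ be the matrix with rows $p^{\sf T}, p^{\sf T} A, \ldots, p^{\sf T} A^{n-1}$. We assume $p^{\sf T} q < 0$ and $\det(\Phi) \ne 0$. We call $x^*$ {\em unstable} if it is not Lyapunov stable, and {\em exponentially stable} if there are $C, \eta > 0$ such that $\| x(t) - x^* \| \le C \re^{-\eta t} \| x(0) - x^* \|$ for all solutions starting near $x^*$. Let
\[
\Psi = \{ p^{\sf T} y \le 0 \}, \qquad \Sigma = \{ p^{\sf T} y = 0 \}, \qquad \Gamma = \{ p^{\sf T} y = p^{\sf T} A y = 0 \}.
\]
The matrix $B$ maps $\Sigma$ into itself, and we denote the restriction by $B_\Sigma$. We will use the condition
\begin{equation}
\text{neither $A$ nor $B_\Sigma$ has an eigenvalue in the real interval $[0,\infty)$.}
\label{eq:N}
\end{equation}

To leading order, the motion near $x^*$ is given by
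\begin{equation}
\dot{y} = A y + \theta q, \qquad y \in \Psi, \qquad \theta \ge 0, \qquad \theta \, p^{\sf T} y = 0.
\label{eq:pwl}
\end{equation}
As shown in \S\ref{sec:prelim}, non-zero orbits of \eqref{eq:pwl} alternate between {\em slides} and {\em flights}. A slide is a maximal time interval of positive length spent in $\Sigma$, and on it $\dot{y} = B y$. On a flight $\dot{y} = A y$. A flight {\em grazes} if it touches $\Sigma$ at an interior time. The end of a slide is an {\em exit}, and a flight together with the next slide is a {\em loop}.

Exits occur in the set $\Gamma^-$ of points of $\Gamma$ whose orbits begin with a flight. For $z \in \Gamma^-$ let $\zeta(z)$ be the first exit point of the orbit of $z$, if there is one. Define
\begin{equation}
\Lambda = \lim_{k \to \infty} \Lambda_k^{1/k}, \qquad
\Lambda_k = \sup \big\{ \| \zeta^k(z) \| \,\big|\, \| z \| = 1, \ \zeta^k(z) \text{ is defined} \big\},
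\label{eq:Lambda}
\end{equation}
where $\sup \varnothing = 0$. Under \eqref{eq:N} the $\Lambda_k$ are finite (Lemma \ref{le:decay}) and submultiplicative, so the limit exists and $\Lambda_k \ge \Lambda^k$.

An {\em expanding cycle} is the orbit of a point with $\zeta^k(z) = \kappa z$ for some $k \ge 1$ and $\kappa > 1$. A loop is {\em regular} if its flight does not graze and $p^{\sf T} A y > 0$ throughout its slide, except at the exit, where $p^{\sf T} A^2 y < 0$. A cycle is regular if its loops are.

Finally, a {\em tangent arc} is a non-zero solution of $\dot{y} = A y$, over a compact time interval of positive length, that lies in $\Psi$ and has both ends in $\Gamma$. Let $\cT$ be the set of $T > 0$ for which some end $z$ of a tangent arc obeys $\re^{At} z \in \Psi$ for $0 \le t \le T$ and $\re^{AT} z \in \Sigma$.

\begin{theorem}
Suppose $p^{\sf T} q < 0$ and $\det(\Phi) \ne 0$.
\begin{enumerate}
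\item
The equilibrium $x^*$ is exponentially stable if and only if \eqref{eq:N} holds and $\Lambda < 1$.
\item
Let $f^L$ be $C^2$. If $A$ or $B$ has a positive eigenvalue, or \eqref{eq:pwl} has a regular expanding cycle, then $x^*$ is unstable.
\item
Let $n = 3$, assume \eqref{eq:N}, and let $N(s) = s^2 - \tau_S s + \delta_S$ be the characteristic polynomial of $B_\Sigma$. Then $\Lambda = 0$ unless $A$ has eigenvalues $-\gamma$ and $\alpha \pm \ri \beta$ with $\beta > 0$ and $\nu = \frac{\alpha + \gamma}{\beta} > 0$. In that case let $\omega$ be the unique solution in $(\pi, 2\pi)$ of $\re^{\nu \omega} (\cos \omega - \nu \sin \omega) = 1$, and let $s_0 = \alpha - \beta \cot \omega$. If $N$ has a zero in $[s_0,\infty)$ then $\Lambda = 0$, and otherwise
\begin{equation}
\Lambda = \frac{|\sin \omega|}{\beta} \sqrt{N(s_0)} \, \exp \bigg( \frac{\alpha \omega}{\beta} + \frac{\tau_S}{2} \int_{s_0}^\infty \frac{ds}{N(s)} \bigg).
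\label{eq:formula}
\end{equation}
\item
Let $n = 4$, let $f^L$ be $C^2$, and assume \eqref{eq:N}. Suppose that the eigenvalues of $A$ are distinct, and that
\begin{enumerate}[label=(\alph*)]
\item $p^{\sf T} \re^{-AT} q \ne 0$ for all $T \in \cT$, and
\item no expanding cycle grazes.
\end{enumerate}
If $\Lambda > 1$ then $x^*$ is unstable.
\end{enumerate}
\label{th:main}
\end{theorem}

\begin{remark}
If there are no tangent arcs, then (a) and (b) are vacuous. This is so when $A$ has four distinct real eigenvalues, because a non-trivial sum of four real exponentials cannot have two double zeros. For any $A$ with $n = 4$, the set $\cT$ is countable (\S\ref{sub:flights}) and independent of $q$, so (a) only excludes countably many hyperplanes of vectors $q$. Condition (b) excludes a grazing-sliding bifurcation of an invariant cone. All other grazing orbits are allowed.
\end{remark}

\begin{remark}
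For $n = 3$, $\Lambda$ is the multiplier of \cite{Si26}, taken to be $0$ when the orbit has no exit. Parts (i) and (iii) extend the stability statements of \cite[Theorem 2.1]{Si26} to repeated eigenvalues, and make them explicit and necessary as well as sufficient for exponential stability. That theorem also asserts that a positive eigenvalue of $B$ implies instability when $f^L$ is only $C^1$. Appendix \ref{app:counter} gives a counterexample with a double eigenvalue, so $C^2$ cannot be weakened to $C^1$ in (ii).
\end{remark}

%===============================================================================
\section{Preliminaries}
\label{sec:prelim}

From here on, $C$ and $c$ denote positive constants whose values may change from line to line, and $e_1, \ldots, e_n$ is the standard basis.

\subsection{Filippov solutions as reflected motion}

Since $\det(\Phi) \ne 0$, we may use the observer canonical form, as in \cite{Si18}. That is, we choose coordinates $y$ centred at $x^*$ in which
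\[
p = e_1, \qquad q_1 = -1, \qquad A e_j = e_{j-1} \quad (2 \le j \le n).
\]
Then $B = A + q e_1^{\sf T} A$, and $B_\Sigma$ is a companion matrix of the same type in $(y_2,\ldots,y_n)$. We take $y_1$ to be exactly a positive multiple of $H(x)$, so the switching surface is $\Sigma$.

A solution of \eqref{eq:f} starting at a small $y$ with $y_1 > 0$ reaches $\Sigma$ in time $O(\|y\|)$ with norm $O(\|y\|)$, and solutions near $\bO$ cannot leave $\Psi$. So it suffices to work in $\Psi$. There $\dot{y} = (1-\theta) f^L + \theta f^R$, where $\theta = 0$ off $\Sigma$, and $\theta = f^L_1/(f^L_1 - f^R_1) = O(\|y\|)$ at almost every time spent in $\Sigma$. Hence
\begin{equation}
\dot{y} = A y + \theta q + E(t), \qquad y_1 \le 0, \qquad \theta \ge 0, \qquad \theta y_1 = 0,
\label{eq:pert}
\end{equation}
where $E = o(\|y\|)$, and $E = O(\|y\|^2)$ if $f^L$ is $C^2$.

Any solution of \eqref{eq:pert} has $\theta \le |y_2| + \| E \|$ almost everywhere. Also, by Skorokhod's reflection formula \cite{Sk61},
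\[
\int_0^t \theta = \max \Big\{ 0, \ \max_{0 \le s \le t} \Big( y_1(0) + \int_0^s e_1^{\sf T} (A y + E) \Big) \Big\}.
\]
Substituting this into \eqref{eq:pert} gives an integral equation that is Lipschitz in the supremum norm. Picard iteration therefore shows that \eqref{eq:pwl} defines a semi-flow $\psi_t$ on $\Psi$. It is positively homogeneous and obeys $\re^{-Ct} \|y\| \le \| \psi_t(y) \| \le \re^{Ct} \|y\|$. By Gr\"onwall's inequality, every solution $\tilde{y}$ of \eqref{eq:pert} satisfies
\begin{equation}
\| \tilde{y}(t) - \psi_t(y) \| \le C \re^{Ct} \Big( \| \tilde{y}(0) - y \| + \int_0^t \| E \| \Big).
\label{eq:compare}
\end{equation}
This estimate holds regardless of tangencies.

\subsection{Flights and slides}

Consider the first non-zero component of a point $y \in \Psi \setminus \{ \bO \}$. If it is negative, then $\re^{At} y$ has $y_1 < 0$ for small $t > 0$. If it is positive, then $\re^{Bt} y$ lies in $\Sigma$ and has $y_2 > 0$ for small $t > 0$. By uniqueness, the respective curve is the orbit of $y$. Together with the next lemma, this justifies the description in \S\ref{sec:main}. The lemma is proved in Appendix \ref{app:exits}; see Shen \cite{Sh14} for similar bounds for Lipschitz piecewise-affine systems.

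\begin{lemma}
A non-zero orbit of \eqref{eq:pwl} has at most $C(1+t)$ exits in any time interval of length $t$.
\label{le:exits}
\end{lemma}

\begin{lemma}
If \eqref{eq:N} holds, there are $C_1 \ge 1$ and $\eta_1 > 0$ such that orbits of \eqref{eq:pwl} obey $\| y(t) \| \le C_1 \re^{-\eta_1 (t-s)} \| y(s) \|$ whenever $[s,t]$ lies within one flight or one slide.
\label{le:decay}
\end{lemma}

\begin{proof}
Let $\| y \| = 1$. The function $e_1^{\sf T} \re^{At} y$ equals $t^k \re^{\alpha t} (w(t) + o(1))$ for some non-zero real trigonometric sum $w$. If $\alpha \ge 0$, then $w$ has no constant term by \eqref{eq:N}, so the function takes positive values at some large times. If $\alpha < 0$, then the function and its derivatives tend to $0$, so $\re^{At} y \to \bO$ because $\Phi$ is invertible. By compactness there is $t_0$ such that, for every unit vector $y$, at some time in $[0,t_0]$ either $e_1^{\sf T} \re^{At} y > 0$ or $\| \re^{At} y \| < \frac{1}{2}$. Thus the norm is halved within every part of a flight of duration $t_0$, and iterating gives the bound. For slides use $B_\Sigma$ and $-y_2$ in place of $A$ and $y_1$.
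\end{proof}

\subsection{Orbits that emanate from the equilibrium}

The following is a version of the Lyapunov--Perron construction.

\begin{lemma}
Let $F_0$ be positively homogeneous and $C^2$ on an open cone containing $v \ne \bO$, with $F_0(v) = \kappa v$ and $\kappa > 1$. Let $F$ be continuous on this cone near $\bO$, with $F(y) = F_0(y) + O(\|y\|^2)$. Then $F$ has a non-zero backward orbit that converges to $\bO$.
\label{le:emanate}
\end{lemma}

\begin{proof}
Let $M = \rD F_0(v)$, and choose $\ee \in (0,\frac{1}{2})$ so that no eigenvalue of $M$ has modulus $\kappa^{1+\ee}$. We seek an orbit $\kappa^k v + w_k$, indexed by $k \le k_0$ with $k_0$ large and negative, in the set where $\| w_k \| \le \kappa^{(1+\ee) k}$ for all $k$. The orbit equation is $w_{k+1} = M w_k + E_k(w_k)$, where $E_k$ is continuous and $\| E_k \| \le C \kappa^{(1+2\ee)k}$. Since $\kappa^{-1-\ee} M$ is hyperbolic, the linear equation $w_{k+1} = M w_k + E_k$, with $E_k = \bO$ for $k > k_0$, has a solution given by convolution that satisfies
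\[
\sup_k \kappa^{-(1+\ee)k} \| w_k \| \le C \sup_k \kappa^{-(1+\ee)k} \| E_k \| \le C \kappa^{\ee k_0} \le 1.
\]
This defines a map of our set into itself. In the product topology the set is compact and convex and the map is continuous, so the Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

%===============================================================================
\section{Reductions}
\label{sec:red}

In this section $n = 4$ and the hypotheses of Theorem \ref{th:main}(iv) are in force.

\subsection{The flight time}
\label{sub:flights}

No orbit reaches the ray through $-e_4$ at a positive time, because just beforehand a flight would have $y_1 > 0$ and a slide would have $y_2 < 0$. So every exit point has the form $r z(\xi)$, where $r > 0$ and
\[
z(\xi) = (0,0,-1,-\xi).
\]
We call $\xi$ the {\em direction} of the exit. As in \cite{Si21}, homogeneity reduces $\zeta$ to a one-dimensional map $P$ and a scalar factor: $\zeta(z(\xi)) = w(\xi) z(P(\xi))$.

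Let $\phi(t) = e_1^{\sf T} \re^{At} e_4 = \frac{t^3}{6} + \cdots$, let $t^* \le \infty$ be its first positive zero, and put $m = -\phi'/\phi$ on $(0,t^*)$. Then $m \to -\infty$ as $t \to 0$, and $m \to \infty$ as $t \to t^*$ if $t^*$ is finite. Since
\[
e_1^{\sf T} \re^{At} z(\xi) = \phi(t) \big( m(t) - \xi \big),
\]
the flight from $z(\xi)$ has duration $T(\xi) = \inf \{ t \mid m(t) > \xi \}$, a non-decreasing function of $\xi$. A tangent arc from $z(\xi)$ of duration $t$ requires $m(t) = \xi$ and $m'(t) = 0$. As $m$ is analytic and non-constant, the ends of tangent arcs lie on countably many rays, and hence $\cT$ is countable.

\subsection{The derivative of the return map}

Let $g(t) = -e_1^{\sf T} \re^{-At} q$. Then $g(0) = 1$, and condition (a) says that $g \ne 0$ on $\cT$.

\begin{lemma}
If the loop from $z(\xi)$ is regular, with flight time $T$ and sliding time $S$, then
\begin{equation}
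P'(\xi) = w(\xi)^{-3} g(T) \, \re^{T \tr A + S \tr B}.
\label{eq:dP}
\end{equation}
Further, for any $v \in \Sigma$ and $k \ge 1$, there are at most $C k^2$ pairs $(T,S) \in (0,k]^2$ with $T < t^*$ and $m'(T) g(T) \ne 0$ for which $\re^{BS} \re^{AT} z(m(T))$ is a positive multiple of $v$.
\label{le:dP}
\end{lemma}

\begin{proof}
Suppose $z \in \Gamma$ has $z_3 < 0$ and $\re^{At} z$ meets $\Sigma$ transversally at time $T$. Let $y = L(z)$ be the intersection point, which is locally an analytic function of $z$. Then $B y = A y + y_2 q$, and $\rD L \, e_j$ differs from $\re^{AT} e_j$ by a multiple of $A y$. On $\Sigma$, the form $\Omega = dy_2 \wedge dy_3 \wedge dy_4$ equals $\det(-q,\cdot,\cdot,\cdot)$. Using $A z = z_3 e_2 + z_4 e_3$ we obtain
\begin{align*}
\Omega(B y, \rD L \, e_3, \rD L \, e_4) &= \det \big( {-q}, \re^{AT} A z, \re^{AT} e_3, \re^{AT} e_4 \big) \\
&= \re^{T \tr A} \det \big( {-\re^{-AT} q}, z_3 e_2, e_3, e_4 \big) = z_3 \, g(T) \, \re^{T \tr A}.
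\end{align*}
The sliding flow multiplies $\Omega$ by $\re^{S \tr B}$, and $\Omega(By,\cdot,\cdot)$ restricts to $y_3 \, dy_3 \wedge dy_4 = -r^2 \, dr \wedge d\xi$ on $\Gamma$. So $\zeta$ multiplies this two-form by $g(T) \re^{T \tr A + S \tr B}$. On the other hand $(r,\xi) \mapsto (r w, P)$ multiplies it by $w^3 P'$, which gives \eqref{eq:dP}.

The same calculation shows that $(r,T,S) \mapsto r \re^{BS} \re^{AT} z(m(T))$ is a local diffeomorphism into $\Sigma$ wherever $m'(T) g(T) \ne 0$. So the pairs to be counted are isolated. Those in a square $[i,i+1] \times [j,j+1]$, translated to $[0,1]^2$, form a member of one globally subanalytic family of sets, whose parameters are $v$, $\min \{ t^* - i, 2 \}$, and the entries of $\re^{Ai}$ and $\re^{Bj}$. The number of connected components is bounded over any such family \cite{DrMi96}. Now sum over the squares.
\end{proof}

Call $\xi$ {\em ordinary} if every loop of the orbit of $z(\xi)$ is regular and has $g(T) \ne 0$. The first loop can only fail if $\xi = m(t)$ with $m'(t) g(t) = 0$, or if its slide meets the ray through $e_4$. By Lemma \ref{le:dP} there are countably many such $\xi$, and each direction has countably many preimages under $P$. Hence {\em all but countably many directions are ordinary}.

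\subsection{Continuous return maps}

The map $P$ can jump where a short slide is created. We avoid this by only recording exits that cannot be destroyed. An exit at time $t_0$ with direction $\xi$ is {\em $K$-robust} if $|\xi| \le K$ and the orbit slides throughout $[t_0 - \frac{1}{K}, t_0]$. Constants may now depend on $K$.

\begin{lemma}
There are $\sigma, c, C > 0$ with the following property. Let an orbit $y$ of \eqref{eq:pwl} have a $K$-robust exit at $y(t_0) = r z(\xi)$. Let $\tilde{y}$ solve \eqref{eq:pert} with $\| \tilde{y} - y \| \le \delta r$ and $\| E \| \le \ee r$ on $J = [t_0 - \sigma, t_0 + \sigma]$, where $\delta, \ee \le c$. Then $\frac{d}{dt} \tilde{y}_2 \le -\frac{r}{2}$ on $J$, and $\tilde{y}_2$ vanishes at a time $\tilde{t}$ with $|\tilde{t} - t_0| \le C \delta$ and $|\tilde{y}_1(\tilde{t})| \le C \ee r$. If $E = \bO$, then $\tilde{y}$ slides on $[t_0 - \frac{\sigma}{2}, \tilde{t}\,]$ and exits at $\tilde{t}$.
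\label{le:robust}
\end{lemma}

\begin{proof}
Scale so that $r = 1$. We have $\frac{d}{dt} \tilde{y}_2 = \tilde{y}_3 + O(|\tilde{y}_1| + |\tilde{y}_2| + \ee)$. For small $\sigma \le \frac{1}{K}$, and $c$ small relative to $\sigma^2$, this gives the claims about $\tilde{y}_2$. On $[t_0 - \sigma, t_0 - \frac{\sigma}{2}]$ we have $\tilde{y}_1 \ge -\delta$, and $\frac{d}{dt} \tilde{y}_1 \ge \frac{\sigma}{8}$ wherever $\tilde{y}_1 < 0$. So $\tilde{y}_1$ vanishes somewhere in this interval. From then until $\tilde{t}$ we have $\frac{d}{dt} \tilde{y}_1 \ge -C |\tilde{y}_1| - \ee$ wherever $\tilde{y}_1 < 0$, so $|\tilde{y}_1| \le C \ee$. The last claim is the case $\ee = 0$.
\end{proof}

A {\em block} is an orbit segment of \eqref{eq:pwl} that starts at $z(\xi_0)$ with $|\xi_0| \le K$ and ends, after a time $R$, at a $K$-robust exit. A {\em near-fold point with coordinates $(r,\xi)$} is a point $r z(\xi) + y_1 e_1$ with $-C_0 r^2 \le y_1 \le 0$.

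\begin{lemma}
There are constants $C_0$ and $C$ such that the following hold for every block, with $\ell = C(1+R)$ and $|\xi - \xi_0| \le \re^{-\ell}$.
\begin{enumerate}
\item
The final exit of the block continues to an exit $\re^{u(\xi)} z(h(\xi))$ of the orbit of $z(\xi)$. The functions $h$ and $u$ have Lipschitz constant $\re^\ell$, and $|u| \le \ell$.
\item
The system \eqref{eq:f} carries each near-fold point with coordinates $(r,\xi)$ and $r \le \re^{-\ell}$ to a near-fold point that depends on it continuously and has coordinates $(r',\xi')$ with
\begin{equation}
|\xi' - h(\xi)| + \big| \ln (r'/r) - u(\xi) \big| \le \re^\ell r.
\label{eq:step}
\end{equation}
\item
If $\xi$ is ordinary, and $T_i$ and $S_i$ are the flight and sliding times up to the exit in (i), then
\begin{equation}
h'(\xi) = \re^{-3 u(\xi)} \prod_i g(T_i) \, \re^{T_i \tr A + S_i \tr B}.
\label{eq:dh}
\end{equation}
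If the block does not graze, then $\frac{h(\xi) - h(\tilde{\xi})}{\xi - \tilde{\xi}}$ has a limit $h'(\xi_0)$ as $\xi, \tilde{\xi} \to \xi_0$.
\end{enumerate}
\label{le:block}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:compare} and Lemma \ref{le:robust}, by stopping each orbit at the unique zero of its second component near time $R$. In (ii) the nonlinear orbit stays within $\re^{C(1+R)} r^2$ of the orbit of $r z(\xi)$. On the final interval $J$ it has $\| E \| \le C (r')^2$, so $C_0$ can be chosen to depend only on $K$.

Equation \eqref{eq:dh} is the chain rule applied to \eqref{eq:dP}. Now suppose the block does not graze and let $\xi \to \xi_0$ through ordinary values. At all but finitely many times the block either has $y_1 < 0$, or is in the interior of a slide with $y_2 > 0$. Away from the exceptional times the orbit of $z(\xi)$ eventually does the same, where for slides we argue as in Lemma \ref{le:robust}. So each flight of the block is the limit of one flight of this orbit. Any other flights have durations tending to $0$, and their number is bounded by Lemma \ref{le:exits}. Since $g(0) = 1$, the right side of \eqref{eq:dh} converges. As $h$ is Lipschitz and almost every $\xi$ is ordinary, the difference quotients have the same limit.
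\end{proof}

\subsection{A lower bound on the images of intervals}

The map $h$ may fold at points arbitrarily close to $\xi_0$. The next lemma shows that it nevertheless cannot shrink intervals too much. We write $|V|$ for the length of an interval $V$.

\begin{lemma}
Consider a block with $\xi_0$ ordinary and flight times $T_i$, and let $G = \prod_i \min \{ 1, |g(T_i)| \}$. There is a constant $C$, independent of the block, such that $b = C(1+R) - \ln G$ satisfies $b \ge \ell$ and
\[
|h(V)| \ge \re^{-b} |V|, \qquad \text{for every interval } V \subset [\xi_0 - \re^{-b}, \xi_0 + \re^{-b}].
\]
\label{le:lower}
\end{lemma}

\begin{proof}
{\em Step 1: separating zeros of $g$ from tangencies.}
Consider all orbits that start at $z(\xi)$ with $|\xi| \le K+1$. After normalisation, their points at times $t \le 1$ form a compact set, and their later points lie in the compact normalised image of $\psi_1$. Neither set contains $-e_4$. So there is $K'$ such that all their flights start with direction $\xi \le K'$.

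Let $F \subset [0,t^*)$ be the closure of the set of finite values $T(\xi)$ with $\xi \le K'$. Each $T \in F$ with $m'(T) = 0$ gives a tangent arc from $z(m(T))$. Let $\cG$ be the set of $\xi$ such that an end of one of these arcs lies on the ray through $z(\xi)$. Let $Z$ consist of the values $m(T)$ with $T \in F$ and $g(T) = 0$, together with $\xi_\infty = \lim_{t \to \infty} m(t)$ if $F$ is unbounded. Lemma \ref{le:long} describes the unbounded case. By that lemma and analyticity, $\cG$ is finite and $Z$ is compact. By that lemma and condition (a), they are disjoint. Choose $\eta > 0$ so that they are more than $2 \eta$ apart. For the orbits under consideration we have three facts.

\begin{enumerate}[label=(\arabic*)]
\item
{\em A finite flight that starts at least $\eta$ from $Z$ has $|g(T)| \ge c$.} Indeed, such $T$ lie in a compact subset of $F$ on which $g \ne 0$.
\item
{\em An exit within $\eta$ of $Z$ ends a slide of duration at least $c$.} Otherwise the end points of a sequence of flights, suitably scaled, converge to some $z(\xi)$ with $\xi$ within $\eta$ of $Z$. Pass to a subsequence whose flight times converge in $[0,\infty]$. If the limit is $0$, the end points approach the ray through $e_4$. If it is positive and finite, then $\xi \in \cG$. If it is $\infty$, the end points stay away from $\Gamma$ by Lemma \ref{le:long}. Each case is a contradiction.
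\item
{\em If two flights of duration at most $R+1$ start with directions $\xi$ and $\tilde{\xi}$ within $2\eta$ of the same point of $Z$, then $|g(T(\xi)) - g(T(\tilde{\xi}))| \le \re^{C(1+R)} |\xi - \tilde{\xi}|$.} Indeed, the first time $t$ at which $m$ takes a given value between $\xi$ and $\tilde{\xi}$ belongs to $F$. So $m'(t) \ge \re^{-C(1+t)}$, by compactness and Lemma \ref{le:long}. Thus on this range $T$ is a local inverse of $m$, with $T' \le \re^{C(1+R)}$.
\end{enumerate}

{\em Step 2: a lower bound on $h'$.}
Let $\xi$ be ordinary and within $\re^{-b}$ of $\xi_0$. By \eqref{eq:compare}, its orbit follows the block with relative error at most $G \re^{-C'(1+R)}$, where $C'$ is as large as we wish if the constant in $b$ is large. Consider a flight of this orbit, contributing to \eqref{eq:dh}, that starts within $\eta$ of $Z$. If it is the first flight, match it with the first flight of the block. Otherwise, by (2), it starts at an exit that is robust for a fixed constant. Lemma \ref{le:robust}, with the roles of the two orbits exchanged, then provides a flight of the block that starts at nearly the same time and direction. It does belong to the block, as the final slide is under way by time $R - \frac{\sigma}{2}$. This matching is injective, because by (2) the flights being matched start at least $c$ apart in time.

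By (3), a flight of duration $T$ matched with $T_i$ has $|g(T)| \ge |g(T_i)| - \frac{G}{2} \ge \frac{1}{2} |g(T_i)|$. All other flights have $|g(T)| \ge c$ by (1). So \eqref{eq:dh} and Lemma \ref{le:exits} give
\begin{equation}
|h'(\xi)| \ge G \re^{-C(1+R)}.
\label{eq:dhLower}
\end{equation}

{\em Step 3: counting preimages.}
Fix a value of $h$. The orbit of an ordinary preimage reaches this direction after $M \le C(1+R)$ loops. Let $k_1, \ldots, k_M$ be their durations rounded up to integers, so that $\sum k_i \le C(1+R)$. There are at most $\re^{C(1+R)}$ such sequences. Working backwards with Lemma \ref{le:dP}, each sequence accounts for at most $\prod C k_i^2 \le \re^{C(1+R)}$ preimages. The area formula for Lipschitz functions now gives $\int_V |h'| \le \re^{C(1+R)} |h(V)|$. Combine this with \eqref{eq:dhLower}, and enlarge the constant in $b$ if necessary.
\end{proof}

%===============================================================================
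\section{Main proof}
\label{sec:proof}

Parts (i)--(iii) need only \S\ref{sec:prelim}. For (iv) we realise the growth of \eqref{eq:pwl} by an ergodic measure on directions. If its Lyapunov exponent is not positive, the nonlinear system can track a typical orbit, much as in the classical instability argument of \cite[\S 5.1]{He81}. If the exponent is positive, we find an interval of directions that covers itself. This is in the spirit of Katok's closing argument \cite{Ka80}, except that folds force us to use one-sided neighbourhoods.

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
For either \eqref{eq:f} or \eqref{eq:pwl}, exponential stability is equivalent to the existence of $t_0 > 0$ such that the time-$t_0$ map reduces all small norms by a fixed factor less than $1$. By \eqref{eq:compare} the two time-$t_0$ maps differ by $o(\|y\|)$. So we may work with \eqref{eq:pwl}. (This reduction is essentially \cite[Theorem 2.1]{Si21}.)

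Suppose \eqref{eq:N} holds and $\Lambda < \kappa < 1$. By \eqref{eq:Lambda} and Lemma \ref{le:decay}, an orbit with $k$ exits in $[0,t]$ satisfies both
\[
\| y(t) \| \le C \kappa^k \| y(0) \| \qquad \text{and} \qquad \| y(t) \| \le C_1^{2k+2} \re^{-\eta_1 t} \| y(0) \|.
\]
Choose $\ee \in (0,1)$ with $\kappa^{1-\ee} C_1^{2\ee} \le 1$. The geometric mean of the two bounds with weights $1-\ee$ and $\ee$ gives $\| y(t) \| \le C \re^{-\ee \eta_1 t} \| y(0) \|$.

Conversely, suppose \eqref{eq:pwl} is exponentially stable. By the companion form, a real eigenvector of $A$ can be scaled to have $v_1 < 0$, and one of $B_\Sigma$ to have $v_2 > 0$. If $\rho$ is its eigenvalue, then $\re^{\rho t} v$ is an orbit, so \eqref{eq:N} holds. By Lemma \ref{le:exits} the $k^{\rm th}$ exit of any orbit occurs after time $ck - 1$, so $\Lambda < 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
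We apply Lemma \ref{le:emanate} with $F_0 = \psi_{t_0}$ and $F$ the time-$t_0$ map of \eqref{eq:f}. The map $F$ is continuous because solutions are unique forwards in time \cite[\S 10]{Fi88}, and $F - F_0 = O(\|y\|^2)$ by \eqref{eq:compare}.

For a positive eigenvalue of $A$, take $t_0 = 1$ and an eigenvector with $v_1 < 0$, so that $F_0 = \re^A$ near $v$. For a positive eigenvalue of $B$, take $t_0 = 1$ and an eigenvector $v \in \Sigma$ with $v_2 > 0$, and work within $\Sigma$. Small points of $\Sigma$ near this ray slide for the whole unit of time in both systems. For a regular expanding cycle, take $v$ inside a flight and let $t_0$ be the time at which it reaches $\kappa v$. All switches are transversal, so $F_0$ is analytic near $v$. In each case \eqref{eq:f} has a non-constant orbit that emanates from $x^*$, so $x^*$ is unstable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
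Here $\Gamma^-$ is the ray through $-e_3$. The flight from $-e_3$ has $y_1 = -\phi_3$, where $\phi_3(t) = e_1^{\sf T} \re^{At} e_3$ is the convolution of the functions $\re^{\rho t}$ over the three eigenvalues $\rho$ of $A$. If these are real, then $\phi_3 > 0$ for $t > 0$, so $\Lambda = 0$. Otherwise
\begin{equation}
\phi_3(t) = \frac{\re^{-\gamma t}}{\beta^2} \int_0^{\beta t} \re^{\nu s} \sin s \, ds
= \re^{-\gamma t} \, \frac{1 - \re^{\nu \beta t} (\cos \beta t - \nu \sin \beta t)}{\beta^2 (1+\nu^2)}.
\label{eq:phi3}
\end{equation}
The numerator is the auxiliary function of Andronov {\em et al.}~\cite{AnVi66}. If $\nu \le 0$, then $\phi_3 \ge 0$ and again $\Lambda = 0$. If $\nu > 0$, the integral increases for $\beta t \in (0,\pi)$, then decreases to a negative value at $\beta t = 2\pi$. So the flight ends at $T = \omega/\beta$, where
\[
y_2 = -\phi_3'(T) = \frac{\re^{\alpha T} |\sin \omega|}{\beta}, \qquad
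-\frac{y_3}{y_2} = \tr A - \frac{\phi_3''(T)}{\phi_3'(T)} = s_0 .
\]
During the slide, $\dot{y}_2 = \tau_S y_2 + y_3$ and $\dot{y}_3 = -\delta_S y_2$. Hence $s = -y_3/y_2$ and $Q = y_2^2 N(s) = y_3^2 + \tau_S y_2 y_3 + \delta_S y_2^2$ obey
\[
\dot{s} = N(s), \qquad \dot{Q} = \tau_S Q.
\]
An exit occurs when $s$ reaches $+\infty$. This happens if and only if $N > 0$ on $[s_0,\infty)$, and takes time $\int_{s_0}^\infty ds/N(s)$. At the exit $Q = \Lambda^2$, which gives \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iv)]
{\em Step 1: a stationary sequence of blocks.}
Choose unit vectors $z_k$ with $\| \zeta^k(z_k) \| \ge \frac{1}{2} \Lambda^k$. By Lemmas \ref{le:exits} and \ref{le:decay}, the time taken to reach $\zeta^k(z_k)$ lies between $ck - 1$ and $Ck$. Consider the continuous semi-flow induced by $\psi_t$ on the compact set of unit vectors in $\Psi$. A weak limit of the time averages along these orbit segments is an invariant probability measure for which $\ln \| \psi_1(y) \|$ has positive mean. Take an ergodic component with positive mean, and pass to its natural extension so that orbits are defined for all real times.

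Almost every orbit grows exponentially, so has infinitely many exits by Lemma \ref{le:decay}. Hence for some $K$, which we now fix, $K$-robust exits occur with positive frequency. They are at least $\frac{1}{K}$ apart in time and form a cross-section. The return map to a cross-section of this kind has an ergodic invariant probability measure with finite mean return time \cite{AmKa42}. We write $\Ex$ for the mean with respect to this measure.

We thus have a stationary ergodic sequence of blocks, indexed by $j \in \mathbb{Z}$. Denote their data by $\xi_j, R_j, \ell_j, h_j, u_j$. Then $\xi_{j+1} = h_j(\xi_j)$, and
\[
\Ex \, \ell_0 < \infty, \qquad \chi = \Ex \, u_0(\xi_0) > 0.
\]
If the distribution of $\xi_0$ has no atom, then almost surely every $\xi_j$ is ordinary. If it has an atom, then by recurrence and ergodicity the blocks run periodically around one expanding cycle, which does not graze by (b). In both cases Lemma \ref{le:block}(iii) lets us define
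\[
\lambda = \Ex \ln |h_0'(\xi_0)| \in [-\infty,\infty).
\]

{\em Step 2: the case $\lambda \le 0$.}
Let $\ee = \chi/10$. For $\rho \in (0,1)$, let $I_j$ be the interval of radius $\rho \re^{-\ell_j}$ about $\xi_j$. Let $a_j$ be the larger of $-1/\rho$ and the logarithm of the Lipschitz constant of $h_j$ on $I_j$. Then $a_j \le \ell_j$, and $a_j$ decreases to $\ln |h_j'(\xi_j)|$ as $\rho \to 0$. Fix $\rho$ so that $\Ex \, a_0 < \ee$. By the ergodic theorem, we can fix a sequence of blocks and a constant $C$ such that, for all $k \ge 1$, each of
\[
\ell_{-k}, \qquad \Big| \sum_{j=-k}^{-1} u_j(\xi_j) - k \chi \Big|, \qquad \Big| \sum_{j=-k}^{-1} a_j - k \, \Ex \, a_0 \Big|
\]
is at most $C + \ee k$. In particular $\sum_{-i < j < -k} a_j \le 2C + 2 \ee i$ whenever $i > k \ge 0$.

Given $\delta > 0$, let $\bar{r}_{-k} = \delta \exp \big( {-\sum_{j=-k}^{-1} u_j(\xi_j)} \big)$, so that $\bar{r}_{-k} \le C \delta \re^{-9 \ee k}$. For any $M \ge 1$, start \eqref{eq:f} at $\bar{r}_{-M} z(\xi_{-M})$ and apply Lemma \ref{le:block}(ii) to successive blocks, obtaining coordinates $(r_j,\tilde{\xi}_j)$. We claim that if $\delta$ is small, independently of $M$, then for $-M \le j \le 0$
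\[
\tilde{\xi}_j \in I_j \qquad \text{and} \qquad \tfrac{1}{2} \bar{r}_j \le r_j \le 2 \bar{r}_j .
\]
Suppose this holds for $-M \le j < -k$. Then $\re^{\ell_{-i}} r_{-i} \le C \delta \re^{-8 \ee i} \le 1$ for $k < i \le M$, so \eqref{eq:step} applies and yields
\[
|\tilde{\xi}_{-k} - \xi_{-k}| \le \sum_{i=k+1}^{M} \re^{\ell_{-i}} r_{-i} \exp \Big( \sum_{-i<j<-k} a_j \Big) \le C \delta \re^{-6 \ee k}.
\]
The same bound holds at earlier indices, so
\[
\Big| \ln \frac{r_{-k}}{\bar{r}_{-k}} \Big| \le \sum_{i=k+1}^{M} \re^{\ell_{-i}} \big( |\tilde{\xi}_{-i} - \xi_{-i}| + r_{-i} \big) \le C \delta.
\]
This proves the claim by induction. Thus $r_0 \ge \frac{\delta}{2}$ for every $M$, while the starting points tend to $\bO$ as $M \to \infty$. So $x^*$ is unstable.

{\em Step 3: a covering interval when $\lambda > 0$.}
We show that there are indices $i < k$ and a compact interval $W$ with the following properties.
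\begin{itemize}
\item
The maps $h_i, \ldots, h_{k-1}$ can be applied to $W$ in turn, each within the interior of its domain.
\item
The sum of $u_i, \ldots, u_{k-1}$ along these iterates is at least $1$ throughout $W$.
\item
The interior of $h_{k-1} \circ \cdots \circ h_i(W)$ contains $W$.
\end{itemize}
In the periodic case, go round the cycle several times and take a small interval centred at $\xi_0$. This works because the composition fixes $\xi_0$ with a derivative of modulus greater than $1$.

Now suppose there are no atoms, and let $G_j$ and $b_j$ be given by Lemma \ref{le:lower}. By \eqref{eq:dh} and Lemma \ref{le:exits}, $\ln |h_j'(\xi_j)| = \ln G_j + O(1+R_j)$. As $\lambda$ is finite, it follows that $\Ex \, b_0 < \infty$. This time let $I_j$ be the closed interval of radius $\rho_j = \rho \re^{-b_j}$ about $\xi_j$, and let
\[
a_j = \inf_{V \subset I_j} \ln \frac{|h_j(V)|}{|V|},
\]
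where $V$ ranges over intervals of positive length. Then $-b_j \le a_j \le \ell_j$, and $a_j$ increases to $\ln |h_j'(\xi_j)|$ as $\rho \to 0$. Fix $\rho < \min \{ 1, \chi \}$ so that $\Ex \, a_0 > 0$. By the ergodic theorem, the stationary sequence
\[
d_k = \inf_{j \le k} \rho_j \exp (a_j + \cdots + a_{k-1})
\]
is almost surely positive. Fix a typical sequence of blocks, and $d > 0$ such that $d_k \ge 2d$ for a set of $k \ge 0$ of positive density.

Consider the points of $I_0$ whose images under $h_0, h_1 \circ h_0, \ldots$ lie in $I_1, \ldots, I_k$. Let $U_k$ be the component of this set that contains $\xi_0$, and let $V_k \subset I_k$ be its $k^{\rm th}$ image, an interval containing $\xi_k$. Either $U_{k+1} = U_k$, in which case $V_{k+1} = h_k(V_k)$, or else $V_{k+1}$ contains an end point of $I_{k+1}$. Hence
\[
|V_{k+1}| \ge \min \big\{ \re^{a_k} |V_k|, \, \rho_{k+1} \big\},
\]
and so $|V_k| \ge d_k$ by induction. Therefore one of the inclusions $V_k \supset [\xi_k - d, \xi_k]$ and $V_k \supset [\xi_k, \xi_k + d]$ holds for a set of $k$ of positive upper density. By symmetry, suppose it is the first.

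The corresponding points $\xi_k \in [-K,K]$ have infinitely many accumulation points. Indeed, as there are no atoms, the sequence $\xi_k$ visits small neighbourhoods of a finite set with arbitrarily small frequency. Choose accumulation points $\xi' < \xi''$ with $\xi'' - \xi' < d$, and then $i \ge 0$ with $\xi_i \in (\xi'' - d, \xi'')$. For infinitely many $k$, the interval $V_k$ contains one fixed neighbourhood of $\xi_i$.

For such $k$, let $W$ be the $i^{\rm th}$ image of $U_k$. It contains $\xi_i$, it is mapped onto $V_k$, and
\[
|W| \le 2 \exp ( -a_i - \cdots - a_{k-1} ) \to 0, \qquad \text{as } k \to \infty.
\]
Also $u_j \ge u_j(\xi_j) - \rho$ on $I_j$, and $\rho < \chi$, so the sum of the $u_j$ along iterates of $W$ tends uniformly to $\infty$. Thus $W$ has the three properties when $k$ is large.

{\em Step 4: a covering interval implies instability.}
Call a path of near-fold points a {\em crossing} if its $\xi$-coordinate stays in $W$ and runs from one end of $W$ to the other. Let \eqref{eq:f} carry a crossing through the blocks $i, \ldots, k-1$. By \eqref{eq:step} there is $\delta > 0$ such that, if $r \le \delta$ along the crossing, then its image is a path on which every value of $r$ has at least doubled and whose $\xi$-coordinate covers $W$. A sub-path of the image is again a crossing.

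Start with a crossing on which $r$ is an arbitrarily small constant. After finitely many repetitions we obtain a point with $r > \delta$ on the forward orbit of a point of the first crossing. So $x^*$ is unstable.
\end{proof}

%===============================================================================
\section{Explicit computations}
\label{sec:comp}

For $n = 3$ the parameters of \cite{Si26} are $(a,b,c,d) = (2\alpha, \alpha^2 + \beta^2, \tau_S, \delta_S)$, with time scaled so that $\gamma = 1$. At $(0.2,5,0.2,1)$ we have $\omega \approx 4.36$ and $s_0 \approx -0.72$, and \eqref{eq:formula} gives $\Lambda \approx 0.83$. At $(-0.2,0.5,-0.5,8)$ we have $\omega \approx 3.81$ and $s_0 \approx -0.99$, giving $\Lambda \approx 1.27$. These values agree with the stable and unstable simulations reported there.

The formula also explains the shape of the stability boundary. Where $\Lambda > 0$, differentiate \eqref{eq:formula} and use $-s_0/N(s_0) = \int_{s_0}^\infty (\delta_S - s^2) N(s)^{-2} \, ds$ to obtain
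\[
\frac{\partial \ln \Lambda}{\partial \tau_S} = \delta_S \int_{s_0}^\infty \frac{ds}{N(s)^2}.
\]
This is positive because \eqref{eq:N} implies $\delta_S > 0$. So the boundary $\Lambda = 1$ is an analytic hypersurface, locally a graph of $c$ over $(a,b,d)$, with instability on the side of larger $c$.

%===============================================================================
\section{Discussion}
\label{sec:conc}

Theorem \ref{th:main} characterises exponential stability in every dimension. It also extends the dichotomy between $\Lambda < 1$ and $\Lambda > 1$ from three dimensions to four, where a single orbit no longer determines $\Lambda$.

Three matters are left open. First, when $\Lambda = 1$, or $A$ or $B_\Sigma$ has a zero eigenvalue, exponential stability fails, but we do not decide asymptotic stability. Second, a grazing cycle has to satisfy one more equation than it has unknowns, so we expect (b) to hold for almost all $(A,q)$. We have not proved this for matrices $A$ with tangent arcs. Third, for $n \ge 5$ and $\Lambda > 1$ we obtain instability only from a regular expanding cycle. The covering argument in Step 3 relies on the directions of exits forming a line, and a replacement would be needed in higher dimensions.

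\appendix

%===============================================================================
\section{A uniform bound on the number of exits}
\label{app:exits}

\begin{proof}[Proof of Lemma \ref{le:exits}]
It suffices to bound the number of exits in an interval of small fixed length. Let $t_0$ and $t$ be two such exit times, let $s = |t - t_0|$, and let $\mu$ be the maximum of $|y_2|$ between them. Between these times $\theta \le \mu$, and $|y_1| \le C \mu$ because $y_1(t_0) = 0$. So $\dot{y}_j = y_{j+1} + O(\mu)$ for $2 \le j \le n$, with $y_{n+1} = 0$. Integrating from $t_0$,
\[
y_2(t_0 + \tau) = \sum_{j=1}^{n-2} c_j \tau^j + O(s \mu), \qquad c_j = \frac{y_{j+2}(t_0)}{j!},
\]
where the $c_j$ are not all zero. For small $s$ this gives $\mu \le 2 \sum |c_j| s^j$. Since $y_2(t) = 0$, it then gives $\big| \sum c_j (t-t_0)^j \big| \le \frac{1}{3} \sum |c_j| s^j$. So the largest term $|c_j| s^j$ is at most $2n$ times another term. Hence $s$ belongs to one of at most $n^2$ intervals of the form $[\sigma, 4 n^2 \sigma]$, determined by $y(t_0)$. Consequently there is $M$, depending only on $n$, for which there are no exit times $t_0, \ldots, t_M$ with $0 < |t_{i+1} - t_0| \le \frac{1}{2} |t_i - t_0|$ for $1 \le i < M$.

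But any finite set of at least $4^M$ real numbers contains such a configuration. Divide its convex hull into four equal parts, find $t_0, t_2, \ldots, t_M$ in the most populated part by induction, and let $t_1$ be an end of the hull furthest from $t_0$. So there are fewer than $4^M$ exits.
\end{proof}

%===============================================================================
\section{Long flights in four dimensions}
\label{app:long}

\begin{lemma}
Let $n = 4$ and let $A$ have distinct eigenvalues. Suppose the finite flight times $T(\xi)$ are unbounded. Then $m(t)$ tends to a finite limit $\xi_\infty$, and $m'(t) \ge \re^{-Ct}$ for large $t$. No tangent arc from a point $z(\xi)$ has an end on the ray through $z(\xi_\infty)$. As $T \to \infty$, the rays through $\re^{AT} z(m(T))$ converge to a ray not in $\Gamma$.
\label{le:long}
\end{lemma}

\begin{proof}
The assumption implies that $\phi > 0$ on $(0,\infty)$ and that $m$ does not attain its supremum. As in Lemma \ref{le:decay}, positivity forces $A$ to have a real eigenvalue $\rho_1$ of maximal real part. Let $\rho_2$ be the next real eigenvalue. We claim that the other two, $\rho_3$ and $\rho_4$, have real parts less than $\rho_2$.

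If not, they are $\alpha \pm \ri \beta$ with $\rho_2 \le \alpha \le \rho_1$. For $j = 1,2$ we have $m = -\rho_j - (\phi' - \rho_j \phi)/\phi$, and $\phi' - \rho_j \phi$ is the function \eqref{eq:phi3} with $-\gamma$ equal to the other real eigenvalue. If $\alpha = \rho_1$, then for $j = 2$ this function is non-negative and has a positive zero, so $m$ has maximum $-\rho_2$. If $\alpha < \rho_1$, then $m \to -\rho_1$, and for $j = 1$ the function has a positive zero, so $m$ takes the value $-\rho_1$. In both cases $m$ attains its supremum, which proves the claim.

Let $v^{(j)}$ be eigenvectors with first component $1$. Then $e_4 = \sum c_j v^{(j)}$ with $c_j = \prod_{i \ne j} (\rho_j - \rho_i)^{-1}$, so $c_1 > 0 > c_2$, and
\[
\phi(t) = \sum_j c_j \re^{\rho_j t}, \qquad
\re^{At} z(\xi) = -\sum_j c_j (\rho_j + \xi) \re^{\rho_j t} v^{(j)}.
\]
With $\Delta = \rho_1 - \rho_2$ we get $\xi_\infty = -\rho_1$ and $m'(t) \sim \frac{|c_2|}{c_1} \Delta^2 \re^{-\Delta t}$. Since the supremum is not attained, $m < \xi_\infty$, so no tangent arc starts at $z(\xi_\infty)$. The coefficient of $v^{(1)}$ vanishes only for $\xi = \xi_\infty$, so no arc from another $z(\xi)$ ends on that ray. Finally, for $\xi = m(T)$ and $t = T$, the four coefficients sum to zero and the last two are negligible compared with the second. So the limiting ray is parallel to $v^{(1)} - v^{(2)}$. It is not in $\Gamma$ because $e_1^{\sf T} A (v^{(1)} - v^{(2)}) = \Delta \ne 0$.
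\end{proof}

%===============================================================================
\section{A stable $C^1$ example with a positive eigenvalue}
\label{app:counter}

It is classical that a logarithmic perturbation can turn a planar node into a focus \cite[Chapter 15]{CoLe55}. We apply this idea to the sliding motion. Near $\bO \in \R^3$ let $H(y) = y_1$ and
\[
f^L(y) = \begin{bmatrix} -6 y_1 + y_2 \\ -11 y_1 + y_3 \\ -6 y_1 - \ee(y) y_2 \end{bmatrix}, \qquad
f^R(y) = \begin{bmatrix} -1 \\ 2 \\ -1 \end{bmatrix}, \qquad
\ee(y) = \frac{-1}{\ln \| y \|},
\]
with $\ee(\bO) = 0$. Then $f^L$ is $C^1$, $p^{\sf T} q = -1$, and $\det(\Phi) = 1$. The eigenvalues of $A$ are $-1$, $-2$, and $-3$, while $B_\Sigma$ has the double eigenvalue $1$.

\begin{lemma}
The origin is asymptotically stable for this system.
\end{lemma}

\begin{proof}
After rescaling time by $1 + y_2$, sliding orbits obey $\dot{y}_2 = 2 y_2 + y_3$ and $\dot{y}_3 = -(1+\ee) y_2$. So $s = -y_3/y_2$ obeys $\dot{s} = (s-1)^2 + \ee$. Consider a slide that starts with small norm $\delta$. For a time $c |\ln \delta|$ its norm stays in $[\delta^2, \delta^{1/2}]$, so $\ee \ge 1/(2 |\ln \delta|)$. Hence $s$ reaches $+\infty$ within time $\pi \sqrt{2 |\ln \delta|}$, and the slide ends at a point $-r e_3$ with $0 < r \le \delta^{1/2}$.

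Now follow the orbit of $f^L$ from $-r e_3$. As $r \to 0$, its first component divided by $r$ converges to $-\frac{1}{2} \re^{-t} (1 - \re^{-t})^2$, in $C^2$ on bounded time intervals. So for small $r$ the orbit stays in $y_1 < 0$ until it enters a narrow cone in $y_1 < 0$ about the eigenvector for $-1$. This cone can be chosen forward invariant near $\bO$, since $-1$ is a simple dominant eigenvalue. So the orbit never returns to $\Sigma$.

Thus every orbit starting near $\bO$ slides at most once, and stays small while it does. Apart from this slide and a brief initial passage through $y_1 > 0$, it follows $f^L$, for which $\bO$ is asymptotically stable.
\end{proof}

\end{document}
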